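\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hR}{\widehat{\mathbf{R}}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\intg}{\mathrm{int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
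\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Moduli of sheaves and blow ups of quiver moduli]{Moduli of sheaves, theta divisors, and blow ups of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung and Moon proved that the moduli space of semistable sheaves of bidegree $(2,2)$ and Hilbert polynomial $4m+2$ on a smooth quadric surface is the blow up of the Kronecker moduli space $\bN(4;2,2)$ at two points. We extend this to bidegree $(d,d)$ for all $d\ge 2$: the moduli space is isomorphic in codimension one to the symbolic blow up of $\bN(4;d,d)$ along two copies of $\bN(4;d-2,d-2)$. We recover the moduli space itself from this blow up, with a sharp degree bound, and show that the map to $\bN(4;d,d)$ is regular only for $d=2$. The blow up description is proved for every three-block exceptional collection on a del Pezzo surface.
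\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $Q\subset\PP^3$ be a smooth quadric surface and let $d\ge2$. We compare two projective varieties of dimension $2d^2+1$.
\begin{itemize}
\item The space $\bM_d$ parametrizes semistable sheaves on $Q$ with support of bidegree $(d,d)$ and Hilbert polynomial $2dm+d$.
\item The space $\bR_d=\bN(4;d,d)$ parametrizes semistable $d\times d$ matrices of linear forms on $\PP^3$, up to row and column operations and $S$-equivalence. We let $\bR_0$ be a point.
\end{itemize}
A matrix whose determinant is not identically zero on $Q$ defines a sheaf $F$ by
\[
0\to d\cO_Q(-1,-1)\to d\cO_Q\to F\to0,
\]
and a general $F\in\bM_d$ arises in this way. Sending $F$ to its matrix gives a birational map $\Psi:\bM_d\dashrightarrow\bR_d$. For $d=2$, Chung and Moon proved that $\Psi$ is a morphism, and that it is the blow up of two smooth points (\cite[Theorem 1.1]{CM16}). These points $S_1,S_2$ are the two classes of $2\times2$ matrices whose determinant is an equation of $Q$. Our purpose is to find the form that this theorem takes in all degrees and on other surfaces.

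\subsection{Main results}

Let $Z$ be a reduced closed subscheme of a variety, with ideal sheaf $I$. The symbolic power $I^{(n)}$ consists of the functions which lie in $I^n$ at the generic point of every component of $Z$. We call $\Proj\bigoplus_nI^{(n)}$ the \emph{symbolic blow up} along $Z$.

\begin{theo}\label{thm:quadric}
Let $d\ge2$. Let $Z_k\subset\bR_d$ be the image of $\bR_{d-2}$ under $N\mapsto S_k\oplus N$, and let $I$ be the ideal of $Z_1\cup Z_2$.
\begin{enumerate}
\item The map $\Psi$ contracts exactly two prime divisors $\Theta_1,\Theta_2$, with images $Z_1,Z_2$. The symbolic blow up $\hR_d$ along $Z_1\cup Z_2$ is a normal projective variety, and $\bM_d\dashrightarrow\hR_d$ is an isomorphism in codimension one.
\item Let $L$ be the ample line bundle on $\bR_d$ of which the coefficients of the determinant are sections. For $z\in\QQ$, the divisor $z\Psi^*L-(z-1)(\Theta_1+\Theta_2)$ is ample if and only if $z>\lfloor(d^2-1)/2\rfloor$. For every integer $z\ge d^2/2$,
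\[
\bM_d\cong\Proj\bigoplus_{n\ge0}H^0\bigl(\bR_d,\,L^{nz}\otimes I^{(nz-n)}\bigr).
\]
\item The map $\Psi$ is a morphism if and only if $d=2$. In that case $\bM_2\cong\hR_2$.
\end{enumerate}
\end{theo}

By Item (3), the words `in codimension one' cannot be removed from Item (1) for any $d\ge3$.

Item (1) is a case of a theorem on del Pezzo surfaces. Let $X$ be a del Pezzo surface with a three-block exceptional collection $(A_\bullet;B_\bullet;G_1,\dots,G_\gamma)$ (Definition \ref{def:block}). Karpov and Nogin constructed infinitely many such collections on every del Pezzo surface other than the blow ups of $\PP^2$ at one or two points (\cite{KN98}). The first two blocks define a quiver. For a class $v$ of rank zero we have a moduli space $\bR(v)$ of its representations, and a moduli space $\bM(v)$ of one-dimensional sheaves. Each $G_k$ defines a theta locus
\[
\Theta_k=\{F\mid\Hom(G_k,F)\ne0\}\subset\bM(v).
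\]
It also defines a stable representation $S_k$, whose class $s=[G_k]-[G_k\otimes\omega_X]$ does not depend on $k$.

\begin{theo}\label{thm:main}
Suppose that $c_1(v)$ is very ample and $\bR(v-s)\ne\emptyset$. Let $Z_k\subset\bR(v)$ be the image of $\bR(v-s)$ under $N\mapsto S_k\oplus N$.
\begin{enumerate}
\item The $\Theta_k$ are distinct prime divisors. A Fourier-Mukai transform induces a birational map $\Psi:\bM(v)\dashrightarrow\bR(v)$ which contracts $\Theta_k$ onto $Z_k$. It identifies $\bM(v)\setminus\bigcup\Theta_k$ with an open subset of $\bR(v)$ whose complement has codimension at least two.
\item The symbolic blow up $\hR(v)$ along $\bigcup Z_k$ is a normal projective variety, and $\bM(v)\dashrightarrow\hR(v)$ is an isomorphism in codimension one. Over the open set where the $S_k$ occur as Jordan-H\"older factors with total multiplicity at most one, $\hR(v)$ is the ordinary blow up.
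\item If the $G_k$ are line bundles and $v=s$, then $\Psi$ is a morphism, and it is the blow up of $\gamma$ smooth points.
\end{enumerate}
\end{theo}

The condition on $v-s$ says only that the centers are nonempty. It holds for $v=ns$ with $n\ge1$, and there is no restriction on the rank of the $G_k$. Here are three further instances.
\begin{itemize}
\item On $Q$, the collection $(\cO(-1,-1);\cO(-1,0),\cO(0,-1);\cO)$ covers sheaves with $\chi=0$ of every bidegree $(a,b)$ with $a,b\ge2$.
\item On $\PP^2$, the collection $(\cO(-2);\cO(-1);\cO)$ covers sheaves with $\chi=0$ of every degree $d\ge3$. One blows up $\bN(3;d,d)$ along the image of $\bN(3;d-3,d-3)$.
\item On the quintic del Pezzo surface, take $\cO$, the rank two exceptional bundle with $c_1=-K_X$, and the five pull-backs of $\cO_{\PP^2}(1)$. By Item (3), the moduli space of semistable sheaves with $c_1=-K_X$ and Hilbert polynomial $5m+3$ is the blow up of $Gr(2,5)$ at five points.
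\end{itemize}
In the first two cases $v-s$ is the class of a direct sum of sheaves $\cO_\ell(-1)$ on lines $\ell$, so $\bR(v-s)\neq\emptyset$ by Proposition \ref{prop:open}.

\subsection{Earlier work}

The case $d=2$ of Theorem \ref{thm:quadric} was revisited by Maican (\cite{Mai15}) and, by Bridgeland wall-crossing, by Altavilla (\cite{Alt19}). Bidegree $(2,3)$ is studied in \cite{CM17b,Alt19}. On $\PP^2$, Le Potier introduced a Fourier transform for sheaves with $\chi=0$ and analyzed it in low degree (\cite[Section 4]{LP93}). The closest result in all degrees is due to Yuan (\cite[Theorem A.1]{Yua17} and its proof). She showed that the transform of a general member of the theta divisor is semistable, by splitting off a fixed bundle which plays the role of our $S_k$. Rational maps to Kronecker moduli spaces are a standard tool in the birational geometry of moduli of sheaves; see \cite{CHW17} for $\PP^2$ and \cite{Abe17} for positive rank on $Q$.

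Our blow up is constructed before taking a GIT quotient, as in \cite{Kir85}. Lemma \ref{lem:franchetta} is an argument of Franchetta type; compare \cite{Woo14}. The ampleness bound uses the positivity lemma of Bayer and Macr\`i (\cite{BM14}), as Woolf did on $\PP^2$ (\cite{Woo13}).

We do not describe the individual flips between $\bM(v)$ and $\hR(v)$. Nor do we treat the second theorem of \cite{CM16}, on partial desingularization, which was extended in \cite{CM17a}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the moduli spaces. In Section \ref{sec:R} we construct the $S_k$ and show that representations which are not sheaves occur in codimension at least two. In Section \ref{sec:M} we prove that the theta divisors are irreducible. Theorem \ref{thm:main} is proved in Section \ref{sec:birational}. In Section \ref{sec:quadric} we prove Theorem \ref{thm:quadric} and compute the effective cone of $\bM_d$, which has infinitely many extremal rays.

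\subsection{Notation and conventions}

The ground field is $\CC$. We fix a smooth curve $C\in|-K_X|$. For $U\in D^b(X)$ we put $\deg U=-K_X\cdot c_1(U)$ and $\mu(U)=\deg U/\rk U$. Boldface letters denote moduli spaces, and $\cM$ denotes a moduli stack.

\section{Preliminaries}\label{sec:prelim}

\subsection{Three-block collections}

Let $E$ be an exceptional bundle on $X$. Since $\Ext^1(E,E\otimes\omega_X)=0$, the bundle $E|_C$ is simple. So it is stable, of coprime rank and degree (\cite{Ati57}), and $E$ is $\mu$-stable. If $E'$ is another exceptional bundle with $\RHom(E',E)=0$, then Serre duality gives
\begin{equation}\label{eq:pair}
\RHom(E,E')=\RHom_C(E|_C,E'|_C).
\end{equation}
This complex lies in degree zero if $\mu(E)<\mu(E')$, and it can vanish only if $\mu(E)=\mu(E')$.

\begin{defi}[\cite{KN98}]\label{def:block}
A \emph{three-block collection} is a full exceptional collection of vector bundles $(A_\bullet;B_\bullet;G_1,\dots,G_\gamma)$, divided into three nonempty blocks, such that $\RHom$ vanishes in both directions between distinct members of a block, and
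\[
\mu(G_k\otimes\omega_X)<\mu(A_i)<\mu(B_j)<\mu(G_k).
\]
\end{defi}

Members of a block have the same slope, hence the same rank and degree. Put
\[
r=\rk G_k,\qquad G=\textstyle\bigoplus_kG_k,\qquad G_k'=G_k\otimes\omega_X,\qquad s=[G_k]-[G'_k]=[G_k|_C].
\]
Let $\cT\subset D^b(X)$ be the triangulated subcategory generated by the first two blocks. It consists of the objects $U$ with $\RHom(G,U)=0$. There is a semiorthogonal decomposition $D^b(X)=\langle G'_1,\dots,G'_\gamma,\cT\rangle$, so every object $F$ fits into a triangle
\begin{equation}\label{eq:triangle}
\bigoplus_k\RHom(G_k,F)\otimes G'_k[1]\longrightarrow\Psi(F)\longrightarrow F
\end{equation}
with $\Psi(F)\in\cT$. The multiplicities are computed from $\RHom(G_l,G_k')=\delta_{kl}\CC[-2]$. The functor $\Psi$ is right adjoint to the inclusion of $\cT$, and $\Psi(G_k')=0$. It is a Fourier-Mukai transform (\cite{Kuz11}), so it can be applied to families.

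\subsection{Moduli space of quiver representations}\label{ssec:quiver}

A \emph{representation} is a complex $N_y=[A\xrightarrow{y}B]$ in degrees $-1,0$, where $A$ is a direct sum of copies of the $A_i$ and $B$ is a direct sum of copies of the $B_j$. These are the representations of the quiver with $\dim\Hom(A_i,B_j)$ arrows from $i$ to $j$. By \eqref{eq:pair}, their $\Ext$ groups in $D^b(X)$ and over the quiver agree. In particular $\Ext^{\ge2}$ vanishes, and every object of $\cT$ is a direct sum of shifted representations.

A family of objects of $\cT$ is the cone of a map $\bigoplus A_i\boxtimes\mathcal{A}_i\to\bigoplus B_j\boxtimes\mathcal{B}_j$, where $\mathcal{A}_i,\mathcal{B}_j$ are perfect complexes on the base. The fibers are representations exactly on the open set where these complexes are vector bundles in degree zero. There we have a family of representations in the usual sense.

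A representation of rank $\rk B-\rk A=0$ is \emph{semistable} (resp. \emph{stable}) if every nonzero proper subrepresentation has rank $\ge0$ (resp. $>0$). Its class $v$ determines $A$ and $B$, and $\deg v>0$ if $v\neq0$. Put $Y=\Hom(A,B)$ and $\GL_v=\Aut A\times\Aut B$. By \cite{Kin94}, there is a good quotient
\[
q:Y^{ss}\longrightarrow\bR(v)=Y^{ss}/\!/\GL_v.
\]
If it is nonempty, it is a normal projective variety which is smooth at stable points. The character $\det_B/\det_A$ is trivial on the stabilizers of polystable points, so it descends to an ample line bundle $L$. For each $p\in X$, the function $\det y(p)$ is a section of $L$.

An injective map $y$ is semistable. A semistable map is injective if and only if its Jordan-H\"older factors are, because $\det y$ is the product of their determinants. Hence the injective maps form the preimage of an open set $\bR^0(v)\subset\bR(v)$.

\subsection{Moduli space of semistable sheaves}

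Let $v$ be the class of a representation of rank zero, and let $\beta=c_1(v)$. A pure one-dimensional sheaf $F$ of class $v$ is \emph{semistable} (resp. \emph{stable}) if $\chi(G,F')\le0$ (resp. $<0$) for all nonzero proper subsheaves $F'$. When $c_1(G)$ is proportional to $K_X$, as in all the examples of Section \ref{sec:intro}, this is the usual notion for the polarization $-K_X$. In general, choose a line bundle $\Lambda$ such that $h=c_1(\Lambda)+c_1(G)/\rk G$ is ample. Then
\[
\chi(G,F')/\rk G=\chi(F'\otimes\Lambda)-h\cdot c_1(F'),
\]
so our condition is the usual $h$-semistability of $F\otimes\Lambda$. Thus the stack $\cM$ of semistable sheaves of class $v$ has a projective moduli space $\bM(v)$ (\cite{Sim94}).

The image $F'$ of a map $F\to F\otimes\omega_X$ satisfies $0\le\chi(G,F')\le-\rk G\cdot\deg F'$, so it is zero. Hence $\Ext^2(F,F)=0$, and $\cM$ is smooth of pure dimension $\beta^2$.

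For $u\in K(X)$, let $\lambda(u)$ be the line bundle on $\cM$ with fibers $\det\RHom(u,F)^{-1}$. The Fitting support gives a map $\pi:\cM\to|\beta|$, and $H:=\pi^*\cO(1)=\lambda(-[\cO_p])$. Locally on $\cM$, the complex $\RHom(G_k,F)$ is given by a square matrix. Its determinant is a section of $\lambda(G_k)$. We write $\Theta_k$ for the zero scheme of this section, and also for its image in $\bM(v)$. We put $\Theta=\sum\Theta_k$.

\begin{prop}\label{prop:open}
The map $y\mapsto\coker y$ is an isomorphism $\bR^0(v)\to\bM(v)\setminus\Theta$, with inverse $\Psi$.
\end{prop}

\begin{proof}
If $y$ is injective, then $F=\coker y$ is a pure sheaf in $\cT$. Every subsheaf $F'$ has $\Hom(G,F')=0=\Ext^2(G,F')$, so $F$ is semistable. Conversely, a sheaf in $\cM\setminus\Theta$ lies in $\cT$, so it is a sum of shifted representations. Since $\cH^{-1}$ of a representation is torsion free, the sheaf is a single $N_y$ with $y$ injective. Both constructions work in families and give an isomorphism of stacks.

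If $F'\subset F$ and $\chi(G,F')=0$, then $F\in\cT$ if and only if $F'$ and $F/F'$ lie in $\cT$. So $\cM\setminus\Theta$ is a union of $S$-equivalence classes, and the isomorphism descends to the moduli spaces.
\end{proof}

\section{Geometry of $\bR(v)$}\label{sec:R}

\subsection{The representations $S_k$}

Put $S_k=\Psi(G_k)$. By \eqref{eq:triangle} there is a triangle
\begin{equation}\label{eq:S}
G'_k[1]\to S_k\to G_k.
\end{equation}

\begin{lemm}\label{lem:S}
The $S_k$ are pairwise non-isomorphic stable representations of class $s$.
\end{lemm}

\begin{proof}
We have $\Hom(S_l,S_k)=\Hom(S_l,G_k)=\Hom(G_l,G_k)$. So the $S_k$ are distinct and indecomposable. Having cohomology in degrees $-1$ and $0$, they are representations.

Tilt the category of coherent sheaves at a slope between $\mu(A_i)$ and $\mu(B_j)$. The resulting heart contains $A_i[1]$, $B_j$, $G_k$ and $G'_k[1]$. Both \eqref{eq:S} and every short exact sequence of representations are exact in it. For $U$ in the heart, $\Ext^i(G_k,U)=\Ext^{1-i}(U,G'_k[1])^*$ vanishes unless $i=0,1$. Thus
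\begin{equation}\label{eq:chi}
\chi(G_k,U)=\dim\Hom(G_k,U)-\dim\Hom(U,G'_k[1]).
\end{equation}
The additive function $\psi(U)=\rk U-r\chi(G_k,U)$ vanishes on $G_k$ and on $G'_k[1]$. We claim that it is positive on their nonzero proper subobjects.

A nonzero proper subobject $U$ of $G_k$ is a sheaf of positive rank. Also $\Hom(G_k,U)=0$, because $G_k$ has only scalar endomorphisms. So $\psi(U)>0$ by \eqref{eq:chi}. Likewise, a nonzero proper quotient $U$ of $G'_k[1]$ is a shifted torsion free sheaf, so it has negative rank, and $\Hom(U,G'_k[1])=0$. So $\psi(U)<0$, which proves the claim.

Let $N\subset S_k$ be a subrepresentation. In the tilted heart, let $U'=N\cap G'_k[1]$ and let $U$ be the image of $N$ in $G_k$. Then
\[
\rk N=\psi(N)=\psi(U')+\psi(U)\ge0.
\]
Equality forces $U'\in\{0,G'_k[1]\}$ and $U\in\{0,G_k\}$. As $\chi(G_k,N)=0$, this leaves only $N=0$ and $N=S_k$.
\end{proof}

\subsection{Representations which are not sheaves}

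\begin{lemm}\label{lem:codim}
For every class $v\neq0$ of rank zero, the non-injective maps have codimension at least $\deg v$ in the stable locus $Y^s$.
\end{lemm}

\begin{proof}
Let $y$ be a general point of an irreducible component $D$ of this locus, and put $N=N_y$. The kernel $T^{-1}$ and cokernel $T^0$ of $y|_C$ have the same rank $\rho>0$. Restriction and projection define a linear map
\[
\tau:Y\to\Hom_C(T^{-1},T^0).
\]
By generic flatness, the kernels form a family of subbundles of $A|_C$ over a neighborhood of $y$ in $D$. Hence $\tau$ kills the tangent space of $D$ at $y$. The target of $\tau$ has dimension at least $\chi_C(T^{-1},T^0)=\rho\deg v$. So it suffices to show that $\tau$ is surjective.

On the smooth curve $C$ we have $N|_C\cong T^{-1}[1]\oplus T^0$, and therefore
\[
\Ext^1_C(N|_C,N|_C)=\Ext_C^1(T^{-1},T^{-1})\oplus\Ext_C^1(T^0,T^0)\oplus\Hom_C(T^{-1},T^0).
\]
The map $\tau$ is the composition of the surjection $Y\to\Ext^1(N,N)$, the restriction to $C$, and the third projection. The cokernel of the restriction embeds in $\Ext^2(N,N\otimes\omega_X)=\Hom(N,N)^*=\CC$. Its image is killed by the trace map to $H^1(\cO_C)$, since $H^1(\cO_X)=0$. The trace is nonzero on the first summand, so the image equals the kernel of the trace. This kernel contains the third summand.
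\end{proof}

\begin{coro}\label{cor:codim}
If $\bR(v)\neq\emptyset$, then $\bR^0(v)\ne\emptyset$. If moreover $Y^s\ne\emptyset$ and $\deg v\ge2$, then $\bR(v)\setminus\bR^0(v)$ has codimension at least two.
\end{coro}

\begin{proof}
Divide $\bR(v)$ into finitely many irreducible strata according to the classes of the Jordan-H\"older factors. By Lemma \ref{lem:codim}, a general stable representation of any class of rank zero is injective. So every stratum meets $\bR^0(v)$. For the second assertion, this handles the strictly semistable strata, which have positive codimension. Lemma \ref{lem:codim} handles the stable stratum.
\end{proof}

\section{Geometry of $\bM(v)$}\label{sec:M}

In Sections \ref{sec:M} and \ref{sec:birational}, the class $v$ satisfies the hypotheses of Theorem \ref{thm:main}. We write $\bM$, $\bR$, $\bR^0$ for $\bM(v)$, $\bR(v)$, $\bR^0(v)$. By Corollary \ref{cor:codim} we may fix a sheaf $F_0\in\cT$ of class $v-s$, possibly zero. Since $\beta+K_X=c_1(F_0)-(r-1)K_X$ is effective, the curves in $|\beta|$ have arithmetic genus $g=h^0(\beta+K_X)\ge1$. Also $\deg v\ge3$, because $\beta|_C$ is very ample.

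\subsection{A test curve}

Let $\Gamma$ be the moduli space of stable bundles on $C$ of rank $r$ and degree $\deg G_k$. It is an elliptic curve and carries a universal bundle (\cite{Ati57}). A subsheaf $U'$ of $U\in\Gamma$ has slope at most $\mu(G)$ on $C$, so $\chi(G,U')\le0$. We obtain a morphism
\[
\iota:\Gamma\to\cM,\qquad U\mapsto U\oplus F_0.
\]

\begin{lemm}\label{lem:test}
The scheme $\iota^{-1}(\Theta_k)$ is the reduced point $[G_k|_C]$. If $u\in K(X)$ and $\chi(u,s)=0$, then $\iota^*\lambda(u)$ has degree $(\rk u)/r$.
\end{lemm}

\begin{proof}
The complex $\RHom(G_k,U\oplus F_0)=\RHom_C(G_k|_C,U)$ vanishes unless $U\cong G_k|_C$. Near this point it is given by a $1\times1$ matrix. The derivative of this matrix is the Kodaira-Spencer isomorphism $T_U\Gamma\to\Ext^1_C(U,U)$, which gives the first assertion. By Grothendieck-Riemann-Roch, the degree of $\iota^*\lambda(u)$ is a linear function of $(\rk u,\deg u)$. It equals $1$ for $u=[G_k]$. The condition $\chi(u,s)=0$ says that $(\rk u,\deg u)$ is proportional to $(r,\deg G_k)$.
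\end{proof}

In particular $\cM\setminus\Theta\ne\emptyset$.

\subsection{Divisors on $\cM$}

Let $\cM^{\intg}$ and $\bM^{\intg}$ be the open sets where the Fitting support is integral. All sheaves in them are stable.

\begin{lemm}\label{lem:integral}
The complement of $\cM^{\intg}$ in $\cM$ has codimension at least two. The stack $\cM$ is irreducible and $\bM$ is a normal variety.
\end{lemm}

\begin{proof}
Take a general pencil in $|\beta|$, which is a Lefschetz pencil. Its vanishing cycles are conjugate up to sign under monodromy, and they span $H_1$ of a smooth member because $H_1(X)=0$ (\cite[Chapters 2, 3]{Voi03}). A non-integral member would have a single node which disconnects it, and so a vanishing cycle homologous to zero. This contradicts $g\ge1$. Thus non-integral curves have codimension at least two in $|\beta|$.

Yuan proved that, for a linear system with an integral member on a del Pezzo surface, all fibers of $\pi:\cM\to|\beta|$ have dimension $g-1$ as stacks (\cite[Corollary 1.3]{Yua23}). Since $\dim|\beta|+g-1=\beta^2$, the first assertion follows. The fibers of $\bM^{\intg}\to|\beta|$ are compactified Jacobians of integral curves on a smooth surface, so they are irreducible of dimension $g$ (\cite{AIK77}). Hence the smooth stack $\cM$ is irreducible, and its moduli space is normal.
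\end{proof}

So $\Psi:\bM\dashrightarrow\bR$ is birational. A general $y\in Y$ is stable, because the curve $\det y=0$ is integral. Corollary \ref{cor:codim} now gives
\begin{equation}\label{eq:codim}
\operatorname{codim}(\bR\setminus\bR^0)\ge2.
\end{equation}

We call a prime divisor $\Delta\subset\cM$ \emph{horizontal} if it dominates $|\beta|$, and \emph{vertical} otherwise. By Lemma \ref{lem:integral} and its proof, a vertical prime divisor is, as a set, the full preimage of a hypersurface in $|\beta|$.

\begin{lemm}\label{lem:franchetta}
For every horizontal prime divisor $\Delta$, there are $n>0$ and $u\in K(X)$ with $\chi(u,v)=0$ and $\rk u>0$ such that $\cO(n\Delta)\cong\lambda(u)$.
\end{lemm}

\begin{proof}
If $\chi(u,v)=0$, then $\lambda(u)$ descends to the smooth variety $\bM^{\intg}$. By Lemma \ref{lem:integral} it is enough to argue there. The fiber $J$ over a smooth curve $D$ is a component of $\Pic D$. The restriction $\lambda(u)|_J$ has class $(\rk u)\theta$, where $\theta$ is the principal polarization. If $\rk u=0$, it corresponds up to sign to $\det u|_D$ under $\Pic^0J\cong\Pic^0D$.

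An endomorphism of $H_1(D,\QQ)$ commuting with monodromy has each vanishing cycle as an eigenvector, by the Picard-Lefschetz formula. These cycles are conjugate up to sign and span, so the endomorphism is a scalar. Thus the monodromy invariant classes in $H^2(J,\QQ)$ are the multiples of $\theta$. In particular $\Delta|_J$ is a positive multiple of $\theta$ for general $D$. Hence there are $a,b>0$ such that $\cO(a\Delta)\otimes\lambda(G_1)^{-b}$ is algebraically trivial on the generic fiber.

This bundle defines a rational point of $\Pic^0$ of the generic curve. A multiple of this point is represented by a line bundle on the generic curve, because the Brauer group is torsion. The universal curve is a projective bundle over $X$, so this line bundle is the restriction of some $\xi\in\Pic X$ with $\xi\cdot\beta=0$. After multiplying $a,b$ by a positive integer, $\cO(a\Delta)$ therefore agrees on the generic fiber with $\lambda(b[G_1]\pm([\xi]-[\cO_X]))$. The two differ by a combination of vertical divisors, a multiple of which is a power of $H=\lambda(-[\cO_p])$.
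\end{proof}

\begin{prop}\label{prop:theta}
Each $\Theta_k\subset\cM$ is a reduced irreducible divisor.
\end{prop}

\begin{proof}
Suppose that $\Theta_k$ has a vertical component, the preimage of a hypersurface $f=0$. By Proposition \ref{prop:open}, $f(\det y)$ is a section of a positive power of $L$ with no zero on $\bR^0$. This contradicts \eqref{eq:codim} and the ampleness of $L$.

Let $\Delta$ be a horizontal component, and write $\cO(n\Delta)\cong\lambda(u)$ as in Lemma \ref{lem:franchetta}. For general $U\in\Gamma$, the sheaf $U\oplus F_0$ is not in $\Delta$. So its automorphisms act trivially on the fiber of $\lambda(u)$. The scalars on $U$ act with weight $\pm\chi(u,s)$, and hence $\chi(u,s)=0$. By Lemma \ref{lem:test}, $\deg\iota^*\Delta>0$. This degree is an integer because $\cM$ is smooth. Since $\deg\iota^*\Theta_k=1$, there is exactly one component and it has multiplicity one.
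\end{proof}

\section{Birational map between $\bM(v)$ and $\bR(v)$ via symbolic blow up}\label{sec:birational}

\subsection{A blow up of the space of representations}

Put $P_k=\Hom(G'_k,A)$ and $P'_k=\Hom(G'_k,B)$. Composition with $y$ is a linear map $m_k(y):P_k\to P'_k$. By \eqref{eq:S} and \eqref{eq:pair},
\begin{equation}\label{eq:m}
\RHom(S_k,N_y)=\RHom(G'_k[1],N_y)=[P_k\xrightarrow{m_k(y)}P'_k],
\end{equation}
placed in degrees $0,1$. We have $\dim P'_k-\dim P_k=-\chi(s,v)=r\deg v$. Let $\Sigma_k\subset Y^{ss}$ be the locus where $m_k$ is not injective. Since $S_k$ is stable, this is the locus where $S_k$ is a subrepresentation. It is irreducible, being open in the $\GL_v$-saturation of an affine space of block triangular maps. Moreover $q(\Sigma_k)=Z_k$.

\begin{defi}
Let
\[
\tY=\Bigl\{(y,W_1,\dots,W_\gamma)\in Y^{ss}\times\prod_kGr(\dim P_k,P'_k)\;\Big|\;\im m_k(y)\subset W_k\text{ for all }k\Bigr\},
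\]
with projection $\sigma:\tY\to Y^{ss}$. Let $E_k\subset\tY$ be the zero scheme of $\det(P_k\to W_k)$, and put $E=\sum E_k$.
\end{defi}

\begin{lemm}\label{lem:blowup}
The scheme $\tY$ is a smooth variety, $\sigma$ is birational, each $E_k$ is a reduced irreducible divisor with image $\Sigma_k$, and $-E$ is $\sigma$-ample. Over the open set where $\sum_k\dim\ker m_k\le1$, the $\Sigma_k$ are smooth and disjoint, of codimension $r\deg v+1$, and $\sigma$ is their blow up.
\end{lemm}

\begin{proof}
Fix $y\in Y^{ss}$ and put $N=N_y$. Near $y$, row and column operations bring $m_k$ to the form $\mathrm{id}\oplus\overline m_k$ with $\overline m_k(y)=0$. The differential of $(\overline m_k)_k$ at $y$ is the composition
\[
Y\twoheadrightarrow\Ext^1(N,N)\to\bigoplus_k\Hom\bigl(\Hom(S_k,N),\Ext^1(S_k,N)\bigr).
\]
The second map is induced by $\bigoplus_k\Hom(S_k,N)\otimes S_k\to N$, which is an injection of representations by Lemma \ref{lem:S}. As $\Ext^2$ vanishes, the differential is surjective.

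So locally on $Y^{ss}$, the map $\sigma$ is a smooth base change of a product of maps of the form
\[
\{(\phi,W)\mid\im\phi\subset W,\ \dim W=a\}\longrightarrow\Hom(\CC^a,\CC^{a+r\deg v}).
\]
Such a map is birational, and for $a=1$ it is the blow up of the origin. Its source is a vector bundle over a Grassmannian. On the source, $\det\phi=0$ is a reduced divisor in which the maps of corank one are dense. This proves the assertions on $\tY$, $\sigma$ and $\Sigma_k$, and shows that $E_k$ is a reduced divisor.

It also shows that a dense open subset of $E_k$ is a projective bundle over the set where $\dim\ker m_l=\delta_{kl}$ for all $l$. This set is open in $\Sigma_k$ and contains $S_k\oplus F_0$. So $E_k$ is irreducible. Finally $\cO(-E)\cong\bigotimes_k\det W_k^{*}$ is $\sigma$-ample.
\end{proof}

\subsection{Modification of the universal family}

For $(y,W_\bullet)\in\tY$, evaluation gives a commutative square
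\begin{equation}\label{eq:square}
\vcenter{\xymatrix{\bigoplus_kP_k\otimes G'_k\ar[r]\ar[d]&\bigoplus_kW_k\otimes G'_k\ar[d]\\ A\ar[r]^y&B.}}
\end{equation}
Let $\cF_{y,W}$ be its total complex, with $B$ in degree $0$. These complexes form a family $\cF$ over $\tY$. We have $\Psi(\cF_{y,W})=N_y$, and, in families,
\begin{equation}\label{eq:pullback}
\RHom(G_k,\cF_{y,W})=[P_k\to W_k].
\end{equation}

\begin{lemm}\label{lem:onto}
Let $F\in\cM$. If $\Psi(F)$ is a semistable representation $N_y$, then $F\cong\cF_{y,W}$ for some $(y,W_\bullet)\in\tY$.
\end{lemm}

\begin{proof}
By \eqref{eq:m}, the first arrow of \eqref{eq:triangle} amounts to linear maps
\[
e_k^i:\Ext^i(G_k,F)\to\Ext^i(S_k,N_y),\qquad i=0,1.
\]
They are injective, since otherwise a shift of $G'_k$ would be a direct summand of the torsion sheaf $F$. Also $\Hom(S_k,N_y)=\Hom(S_k,F)=\Hom(G_k,F)$, so $e_k^0$ is bijective. Let $W_k\subset P'_k$ be the preimage of $\im e_k^1$. As $\chi(G_k,F)=0$, we have $\dim W_k=\dim P_k$. The inclusion of $[P_k\to W_k]$ in $[P_k\to P'_k]$ induces $e^0_k$ and $e^1_k$ on cohomology. Thus the first arrow of \eqref{eq:triangle} is isomorphic to the map between the rows of \eqref{eq:square}, and their cones agree.
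\end{proof}

\subsection{Contraction of the theta divisors}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify the function fields of $\bM$ and $\bR$ by $\Psi$. Let $I$ be the ideal of $Z=\bigcup Z_k$.

\medskip
\textsf{Step 1.} For $f\in\CC(\bR)$, we have $\ord_{\Theta_k}f=\ord_{E_k}(f\circ q\circ\sigma)$.
\medskip

Let $\tY'\subset\tY$ be the open set where $\cF_{y,W}$ is a sheaf in $\cM^{\intg}$. Over it, $\cF$ is a flat family of sheaves and defines a morphism $c:\tY'\to\bM^{\intg}$. We have $\Psi\circ c=q\circ\sigma$ as rational maps. By \eqref{eq:pullback}, $c^*\Theta_k=E_k|_{\tY'}$ as Cartier divisors.

The condition that $\Psi(F)$ be a semistable representation is open on $\cM$. It holds at the point $G_k|_C\oplus F_0$ of $\Theta_k$, because $\Psi(G_k|_C)=\Psi(G_k)=S_k$. By Proposition \ref{prop:theta}, it holds at a general point of $\Theta_k$. By Lemmas \ref{lem:integral} and \ref{lem:onto}, this point lies in the image of $c$. So $E_k$ meets $\tY'$ and dominates $\Theta_k$. Both divisors are reduced, and the assertion follows.

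In particular $\Psi$ maps $\Theta_k$ onto $q(\Sigma_k)=Z_k$, which is disjoint from $\bR^0$. The point $[S_k\oplus F_0]$ lies on $Z_k$ and on no other $Z_l$, so the $\Theta_k$ are distinct. Together with Proposition \ref{prop:open} and \eqref{eq:codim}, this proves Item (1).

\medskip
\textsf{Step 2.} Let $I_n\subset\cO_{\bR}$ be the ideal of functions $f$ with $\ord_{\Theta_k}f\ge n$ for all $k$. Then $I_n=I^{(n)}$.
\medskip

By Step 1, $I_n=(q_*\sigma_*\cO(-nE))^{\GL_v}$, and $I_1=I$. Let $\bR^1\subset\bR$ be the open set where the $S_k$ occur with total multiplicity at most one. We first show that $I_n=I^n$ on $\bR^1$.

A point of $Z_k\cap\bR^1$ is represented by a polystable $N_y=S_k\oplus N'$, where $N'$ has no summand $S_l$. Near this point, $I_n=(q_*I_{\Sigma_k}^n)^{\GL_v}$ by Lemma \ref{lem:blowup}. Choose an $\Aut(N_y)$-invariant complement $T\subset Y$ to the tangent space of the orbit, compatible with the block decomposition given by the stable summands. Then $T\cong\Ext^1(N_y,N_y)$ is the representation space of a quiver. Its vertices are the distinct stable summands, and its dimension vector records their multiplicities.

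Let $T'\subset T$ be the subspace where all arrows leaving the vertex $S_k$, including loops, are zero. Its codimension is $\dim\Ext^1(S_k,N_y)=r\deg v+1$, and $y+T'\subset\Sigma_k$. Near $y$, the smooth invariant subvariety $\Sigma_k$ meets $y+T$ transversally, in the same codimension. So the intersection is $y+T'$ near $y$. By Luna's slice theorem (\cite{Lun73}), $I_n$ is identified \'etale locally with
\[
(I_{T'}^n)^{\Aut(N_y)}\subset\CC[T]^{\Aut(N_y)}.
\]
The invariant ring is generated by traces along oriented cycles (\cite[Theorem 1]{LBP90}). So this ideal is spanned by the products of traces which leave the vertex $S_k$ at least $n$ times in total. That vertex has dimension one. Hence the trace of a cycle leaving it $j\ge1$ times is a product of $j$ traces of cycles leaving it once. This gives $I_n=I_1^n$ on $\bR^1$.

Now $\bR^1$ contains the generic point of each $Z_k$. The ideal $\{f\mid\ord_{\Theta_k}f\ge n\}$ is primary, with radical $I_{Z_k}$, and equals $I_{Z_k}^n$ at that point. So it is $I_{Z_k}^{(n)}$. Intersecting over $k$ gives $I_n=I^{(n)}$.

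\medskip
\textsf{Step 3.} The map $\bM\dashrightarrow\hR:=\Proj\bigoplus_n I_n$ is an isomorphism in codimension one.
\medskip

By Lemma \ref{lem:blowup}, the algebra $\bigoplus_n\sigma_*\cO(-nE)$ is normal and finitely generated, and its $\Proj$ is $\tY$. Its algebra of invariants $\bigoplus_nI_n$ is therefore normal and finitely generated. So $\hR$ is a normal projective variety, and it is a good quotient of an open set $\tY^{ss}\subset\tY$.

For sufficiently divisible $n$, the ideal $I_n\cO_{\hR}$ is invertible and pulls back to $\cO(-nE)$ on $\tY^{ss}$. Thus the preimage of $Z$ in $\hR$ has pure codimension one, and it is the union of the images $\widehat E_k$ of the sets $E_k\cap\tY^{ss}$. Each $\widehat E_k$ is closed, is irreducible or empty, and lies over $Z_k$. Only $\widehat E_k$ can meet the fiber over $[S_k\oplus F_0]$. So $\widehat E_k$ is a prime divisor, and by Step 1 it is the center of $\ord_{\Theta_k}$.

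By \eqref{eq:codim}, every other prime divisor of $\hR$ meets $\bR^0$. Every prime divisor of $\bM$ other than the $\Theta_k$ meets $\bM\setminus\Theta\cong\bR^0$. Hence the two normal varieties have the same prime divisors. With Step 2, this proves Item (2).

\medskip
\textsf{Step 4.} The case $r=1$ and $v=s$.
\medskip

Let $D\in|-K_X|$. The nonzero proper pure quotients of $G_k|_D$ are the sheaves $G_k|_{D'}$ with $0<D'<D$. Comparison of degrees and Serre duality show that $\Hom(G_l,G_k(-D'))=\Ext^2(G_l,G_k(-D'))=0$. So $\chi(G_l,G_k|_{D'})\ge\delta_{kl}$, and $G_k|_D$ is stable. The map $D\mapsto G_k|_D$ embeds $|-K_X|\cong\PP^{K_X^2}$ in $\Theta_k$. Since $\Theta_k$ is irreducible of dimension $K_X^2$, it equals this projective space.

Now $\Psi(G_k|_D)=S_k$, so $\Psi(F)$ is a semistable representation for every $F\in\cM$. Thus $\Psi:\bM\to\bR$ is a morphism. Its nontrivial fibers are the $\Theta_k$, which lie in the smooth locus of $\bM$ and map to the smooth points $[S_k]$. The family of the sheaves $G_k|_D$ is the cokernel of $G'_k\boxtimes\cO(-1)\to G_k\boxtimes\cO$. As $\chi(G_k,G'_k)=1$, we get $\cO(\Theta_k)|_{\Theta_k}\cong\cO(-1)$. So $-\Theta$ is $\Psi$-ample, and
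\[
\bM=\Proj\bigoplus_n\Psi_*\cO(-n\Theta)=\Proj\bigoplus_nI_n=\Proj\bigoplus_nI^n.\qedhere
\]
\end{proof}

\begin{coro}\label{cor:class}
We have $\Psi^*L=H+r\Theta$ in the class group of $\bM$. For integers $a,b\ge0$,
\[
H^0(\bM,a\Psi^*L-b\Theta)=H^0(\bR,L^a\otimes I^{(b)}).
\]
\end{coro}

\begin{proof}
Take determinants in \eqref{eq:square}. On $\tY'\times X$, the section $\det y$ is the product of $\prod_k\det(P_k\to W_k)^r$ and an equation of the Fitting support of $\cF$. So for general $p\in X$, the section $\det y(p)$ of $L$ vanishes to order $r$ along $E_k$, and by Step 1 along $\Theta_k$. On $\bR^0$, its divisor is the pull-back of the hyperplane of curves through $p$. This gives the first formula. The second follows from \eqref{eq:codim} and Step 2.
\end{proof}

\section{Divisors on $\bM_d$}\label{sec:quadric}

Now let $X=Q$, with the collection $(\cO(-1,-1);\cO;\cO(1,0),\cO(0,1))$. Put $v_d=d[\cO]-d[\cO(-1,-1)]$. Then $\bM(v_d)=\bM_d$, $\bR(v_d)=\bR_d$ and $s=v_2$. So Theorem \ref{thm:main} applies for all $d\ge2$. By its Item (3), $\bR_2\setminus\bR^0(v_2)=\{S_1,S_2\}$, so $S_1$ and $S_2$ are the two matrices of Section \ref{sec:intro}.

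\subsection{The ampleness bound}

The bundle $\lambda(G)$ descends to $\bM_d$, because $\chi(G,-)$ vanishes on Jordan-H\"older factors. Hence $\Theta$ is Cartier on $\bM_d$. Put $z_0=\lfloor(d^2-1)/2\rfloor$. Then $t=2z_0+1$ is the largest odd integer not exceeding $d^2$.

\begin{prop}\label{prop:nef}
The divisor $\Theta+zH$ is nef if and only if $z\ge z_0$, and ample if and only if $z>z_0$.
\end{prop}

\begin{proof}
Let $h=c_1(\cO(1,1))$ and $\ch'=\ch\cdot\exp(h/2)$. For $U\in D^b(Q)$, put
\[
e(U)=h\cdot\ch'_1(U),\qquad f(U)=4\ch'_2(U)=2\chi(G,U)+\rk U.
\]
The last equality can be checked on the bundles $\cO(a,b)$, where both sides are $(2a+1)(2b+1)$. Tilt the category of coherent sheaves at the slope $e/\rk=0$. With this heart,
\[
\mathcal{Z}(U)=t\rk U-f(U)+\sqrt{-1}\,e(U)
\]
is a Bridgeland stability condition, and its semistable objects satisfy the Bogomolov inequality $e^2\ge f\cdot\rk$ (\cite[Section 6]{MS17}).

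\medskip
\textsf{Step 1.} Every semistable sheaf $F$ of class $v_d$ is $\mathcal{Z}$-semistable.
\medskip

We have $e(F)=2d$ and $f(F)=0$. Suppose that $F$ is unstable, with first and last Harder-Narasimhan factors $U$ and $U'$. Then $f(U)>t\rk U$ and $f(U')<t\rk U'$. The subobject $U$ is a sheaf. If it had rank zero, it would be a subsheaf of $F$ with $\chi(G,U)>0$. So $\rk U>0$. Similarly $\cH^0(U')$ is torsion, and if $U'$ had rank zero, it would be a quotient sheaf with $\chi(G,U')<0$. So $\rk U'<0$.

One of $U$ and $U'$ has $0\le e\le d$. For this object,
\[
d^2\ge f\cdot\rk>t\cdot\rk^2.
\]
Since $4t\ge4(d^2-1)>d^2$, its rank is $\pm1$. But then $f\cdot\rk$ is an odd integer in $(t,d^2]$, which is impossible.

\medskip
\textsf{Step 2.} The divisor $\Theta+z_0H$ is nef.
\medskip

By semistable reduction, every curve in $\bM_d$ is the image of a smooth projective curve $T$ carrying a family of semistable sheaves. Let $\Phi\in D^b(Q)$ be the derived push-forward of this family. The positivity lemma (\cite[Lemma 3.3]{BM14}) states that $-\mathcal{Z}(\Phi)/\mathcal{Z}(v_d)$ has nonnegative imaginary part for every family of $\mathcal{Z}$-semistable objects. Here $\rk\Phi=H\cdot T$ and $\chi(G,\Phi)=-\Theta\cdot T$. By Step 1 we obtain
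\[
0\le t\rk\Phi-f(\Phi)=2(\Theta+z_0H)\cdot T.
\]

\medskip
\textsf{Step 3.} The bound is sharp.
\medskip

Let $a=\lfloor d/2\rfloor$ and $b=d-1-a$. As $D$ moves in a pencil of integral curves of bidegree $(d,d)$, the sheaves $\cO_D(a,b)$ trace out a curve $\ell\subset\bM_d$. The family is the cokernel of $\cO(a-d,b-d)\boxtimes\cO(-1)\to\cO(a,b)\boxtimes\cO$. Hence
\[
H\cdot\ell=1,\qquad\Theta\cdot\ell=-\chi(G,\cO(a-d,b-d))=-\tfrac12\bigl((2a+1)(2b+1)-1\bigr)=-z_0.
\]
On a curve in a smooth fiber of $\pi$, the degree of $H$ is zero and that of $\Theta$ is positive. So the nef classes in the plane spanned by $\Theta$ and $H$ form the cone generated by $H$ and $\Theta+z_0H$.

This plane contains an ample class. Indeed, the polarization from Simpson's construction is $\lambda(u)$, where $u$ is a combination of the $[\cO(n,n)]$ with $\chi(u,v_d)=0$. Every such $u$ is a rational combination of $[G]$ and $[\cO_p]$. Therefore the ample classes in the plane form the interior of the above cone.
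\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
Item (1) is a case of Theorem \ref{thm:main}. By Corollary \ref{cor:class}, $z\Psi^*L-(z-1)\Theta=\Theta+zH$. So Item (2) follows from Proposition \ref{prop:nef} and the second formula of Corollary \ref{cor:class}. If $\Psi$ is a morphism, then $\Psi^*L=\Theta+H$ is nef, so $z_0\le1$ and $d=2$. The converse is Theorem \ref{thm:main} (3).
\end{proof}

\subsection{The effective cone}

For $j\in\ZZ$, let $D_j\subset\bM_d$ be the closure of the locus of $F\in\bM_d^{\intg}$ with $\Hom(\cO(j,1-j),F)\ne0$. Thus $D_0$ and $D_1$ are the two divisors contracted by $\Psi$.

\begin{coro}
For $d\ge2$, the cone of effective Weil divisors of $\bM_d$ is generated by $H$ and the $D_j$. The $D_j$ span distinct extremal rays. In particular, $\bM_d$ is not a Mori dream space.
\end{coro}

\begin{proof}
By Section \ref{sec:M}, the rational class group is spanned by the $\lambda(u)$ with $\chi(u,v_d)=0$, hence by $D_0$, $D_1$ and $H$. These are independent, because $H$ pushes forward to $L$ and $\bR^0$ has no nonconstant units. Comparing Chern characters gives
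\[
D_j=D_0+j(D_1-D_0)+j(j-1)H.
\]
The class $\rho D_0+x(D_1-D_0)+yH$ pushes forward to $yL$. So if it is effective, then $y\ge0$. Tensoring with $\cO(1,-1)$ is an automorphism of $\bM_d^{\intg}$ which fixes $H$ and sends $D_j$ to $D_{j+1}$. Its powers turn this inequality into
\[
y\ge2jx-j(j+1)\rho\qquad(j\in\ZZ).
\]
These inequalities cut out the cone generated by $H$ and the $D_j$. In the plane $\rho=1$ the $D_j$ lie on a parabola, so each of them is extremal.
\end{proof}

\end{document}
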